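\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cC}{\mathcal{C}}

\title{$Z_4$-Linear Perfect Codes:\\ a Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Krotov's theorem: the $Z_4$-linear
extended perfect distance-$4$ codes of length $2^k\geq 16$ form exactly
$\lfloor (k+1)/2\rfloor$ equivalence classes, and no two classes share a rank.
\end{abstract}

The Gray map turns subgroups of $Z_4^m$ into binary codes of length $2m$, called
$Z_4$-linear. The Kerdock codes are of this kind \cite{Nech,HKCSS}, and so is at
least one extended perfect code of each length $2^k\geq 16$ \cite{HKCSS}.
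Krotov \cite{Kro00} found all the $Z_4$-linear extended perfect codes with
distance $4$ and separated them by rank. The purpose of this note is to simplify
the proof of his result, which is Theorem~\ref{th:main} below.

The proof rests on two observations. First, the syndromes of the weight-$1$ words
fill half of the syndrome group and form a sum-free set. Hence they are a coset of
a subgroup of index $2$, and this determines the code. Second, the rank reaches its
natural upper bound as soon as every coordinate is the only common odd position of
some two codewords. Such codewords are given by one four-term formula. The only
result we use without proof is that a finite Abelian group is a direct sum of
cyclic groups.

The notation is fixed in \S\,\ref{s:1}, and the codes are constructed in
\S\,\ref{s:2}. In \S\,\ref{s:3} we find their ranks. In \S\,\ref{s:4} we show that
the list is complete.

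\subsection*{Remarks on earlier work}

The codes of \S\,\ref{s:2}, their ranks, and the upper bound given by
Proposition~\ref{p:bound} are due to Krotov \cite{Kro00}; see also \cite{Kro01}.
In \cite{Kro00} the ranks are obtained by induction on the length from a list of
$13$ independent codewords of length $16$. One series of codes is treated
separately, using the theorem of \cite{HKCSS} that long Hamming codes are not
$Z_4$-linear. Completeness is derived from the known weights of the words dual to a
perfect code and from a second induction. A different proof of completeness, valid
over $Z_{2^s}$, uses MacWilliams duality and an induction on Hadamard codes
\cite{Kro07}. The present proof needs no induction, no dual code, and no
computation with a particular code.

Borges, Phelps, and Rif\`a \cite{BPR} also obtained the classification and the
ranks, as part of a study of all additive extended perfect codes. We have not had
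their text at hand for a detailed comparison, and we claim no priority for the use
of the syndrome group. That tool is standard for linear Lee codes; see \cite{HA}.
The fact that a sum-free half of a group is a coset is folklore, and a similar
count in bipartite graphs appears in \cite[Section~IV]{Kro07}.

Lemma~\ref{l:gray} comes from \cite{HKCSS}. Fern\'andez-C\'ordoba, Pujol, and
Villanueva \cite{FPV} use it to describe the linear span of any $Z_4$-linear code
and to bound the rank. Quoting the known ranks, they note that extended perfect
codes attain their bound; Proposition~\ref{p:two} shows this directly. The idea of
multiplying two words that meet in one position was used in \cite{HKCSS} for the
Hamming codes, and in \cite{Kro17} to show that a perfect code of length greater
than $16$ has at most one $Z_2Z_4$ structure. Here we apply it to the rank, with
explicit words that also cover the nonlinear code of length $16$.

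\section{Basic concepts and notation}\label{s:1}

Let $E^n$ be the space of binary words of length $n$, with addition $\oplus$.
A code $C\subset E^n$ with Hamming distance at least $4$ is \emph{extended perfect}
if, after the last coordinate is deleted, the radius-$1$ balls around the codewords
cover $E^{n-1}$. These balls are disjoint and have $n$ words each, so the condition
means that $|C|=2^n/2n$.

Binary codes $C$ and $C'$ are \emph{equivalent} if $C=\pi(C'\oplus y)$ for a word
$y$ and a coordinate permutation $\pi$. The \emph{rank} of $C$ is the dimension of
its linear span $\langle C\rangle$. Equivalent codes containing the zero word have
equal ranks. Indeed, $0\in C$ forces $y\in C'$, so
$\langle C\rangle\subseteq\pi(\langle C'\rangle)$, and the roles of $C$ and $C'$
can be exchanged.

A \emph{quaternary code} is a subgroup $\cC$ of $Z_4^m$. We write $e_i$ for the word
with $1$ in position $i$ and zeros elsewhere, and $ab$ for the coordinatewise
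product of words $a$ and $b$. The symbols $0,1,2,3$ have \emph{Lee weights}
$0,1,2,1$, and the weight of a word is the sum of the weights of its symbols.
The \emph{Gray map} $\phi:Z_4^m\to E^{2m}$ replaces each symbol by a pair of bits:
\[
0\mapsto 00,\qquad 1\mapsto 01,\qquad 2\mapsto 11,\qquad 3\mapsto 10 .
\]
The Hamming distance between $\phi(a)$ and $\phi(b)$ equals the Lee weight of $a-b$.
A binary code is \emph{$Z_4$-linear} if, up to a coordinate permutation, it has the
form $C=\phi(\cC)$ for a quaternary code $\cC$.

We call $\cC$ \emph{perfect} if $\phi(\cC)$ is extended perfect. Thus $\cC$ is
perfect exactly when it has index $4m$ in $Z_4^m$ and has no words of weight $1$,
$2$, or $3$. Quaternary codes are \emph{equivalent} if they differ by a permutation
and sign changes of coordinates. A sign change swaps the two bits of a pair, so
equivalent quaternary codes have equivalent Gray images.

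\begin{lemma}[\cite{HKCSS}]\label{l:gray}
For all $a,b\in Z_4^m$,
\[
\phi(a)\oplus\phi(b)\oplus\phi(a+b)=\phi(2ab).
\]
\end{lemma}

\begin{proof}
We may take $m=1$. Adding $2$ to a symbol complements both bits of its image, so
adding $2$ to $a$ or to $b$ changes neither side. This leaves $a,b\in\{0,1\}$.
Both sides equal $11$ if $a=b=1$, and $00$ otherwise.
\end{proof}

\section{A construction of perfect quaternary codes}\label{s:2}

For integers $r_1,r_2\geq 0$, put $K=Z_4^{r_1}\times Z_2^{r_2}$ and $m=|K|$. Label
the coordinates of $Z_4^m$ by the elements of $K$, and define
\[
\cC^{r_1,r_2}=\Bigl\{c\in Z_4^m:\ \sum_{x\in K}c_x\,(1,x)=0
\ \text{ in } Z_4\times K\Bigr\}.
\]
The code $C^{r_1,r_2}=\phi(\cC^{r_1,r_2})$ has length $n=2m=2^k$, where
$k=2r_1+r_2+1$.

\begin{theorem}\label{th:con}
The code $\cC^{r_1,r_2}$ is perfect, and $Z_4^m/\cC^{r_1,r_2}\cong Z_4\times K$.
\end{theorem}

\begin{proof}
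The elements $(1,x)$ generate $Z_4\times K$. This gives the isomorphism, and hence
the index $4m$. Every codeword has coordinate sum $0$, so its weight is even.
A word of weight $2$ with coordinate sum $0$ has the form $e_x-e_y$ with $x\neq y$,
and it is not a codeword because $(1,x)\neq(1,y)$.
\end{proof}

\section{Ranks and pairwise nonequivalence}\label{s:3}

In this section $\cC=\cC^{r_1,r_2}$ and $C=\phi(\cC)$. Let $R\subset E^{2m}$ be the
space of words in which every pair of bits is $00$ or $11$. The $m$ words
$\phi(2e_x)$, $x\in K$, are a basis of $R$.

\begin{proposition}\label{p:bound}
$\rank(C)=\dim(\langle C\rangle\cap R)+m-(r_1+r_2+1)$.
\end{proposition}

\begin{proof}
Adding the two bits of each pair is a linear map $E^{2m}\to E^m$ with kernel $R$.
It sends $\phi(c)$ to $c\bmod 2$, so it maps $\langle C\rangle$ onto the linear code
$\overline{\cC}=\cC\bmod 2$. Hence
$\rank(C)=\dim(\langle C\rangle\cap R)+\dim\overline{\cC}$. With $G=Z_4\times K$,
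Theorem~\ref{th:con} gives
\[
E^m/\overline{\cC}\;\cong\; Z_4^m/(\cC+2Z_4^m)\;\cong\; G/2G\;\cong\; Z_2^{r_1+r_2+1}.
\qedhere
\]
\end{proof}

\begin{proposition}\label{p:two}
If $k\geq 4$ and $(r_1,r_2)\neq(0,3)$, then $R\subseteq\langle C\rangle$.
\end{proposition}

\begin{proof}
Fix $x\in K$. It suffices to find $a,b\in\cC$ whose only common odd position is $x$.
Then $2ab=2e_x$, and $\phi(2e_x)\in\langle C\rangle$ by Lemma~\ref{l:gray}.
For any $u,v\in K$, the word
\[
p(u,v)=e_x-e_{x+u}-e_{x+v}+e_{x+u+v}
\]
satisfies the equation defining $\cC$.

If $r_1=0$, then $K=Z_2^{r_2}$ with $r_2\geq 4$. Take $a=p(u,v)$ and $b=p(u',v')$,
where $u,v,u',v'$ are linearly independent.

If $r_1>0$, choose $u$ of order $4$. Since $|K|\geq 8$, there is an element $v$ that
is not a multiple of $u$. Take $a=p(u,u)$ and $b=p(u,v)$. The odd positions of $a$
are $x$ and $x+2u$, while those of $b$ are $x$, $x+u$, $x+v$, and $x+u+v$. Only $x$
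is common to both.
\end{proof}

\begin{theorem}\label{th:rank}
Let $k=2r_1+r_2+1\geq 4$. Then
\[
\rank(C^{r_1,r_2})\leq 2^k-k+r_1,
\]
with equality whenever $(r_1,r_2)\neq(0,3)$. The codes $C^{r_1,r_2}$ of length $2^k$
have distinct ranks and are pairwise nonequivalent.
\end{theorem}

\begin{proof}
Since $\dim R=m$, $2m=2^k$, and $r_1+r_2+1=k-r_1$, the bound follows from
Proposition~\ref{p:bound} and the equality from Proposition~\ref{p:two}. For fixed
$k$ the bound increases strictly with $r_1$, and it is attained for every $r_1>0$.
So the rank increases strictly with $r_1$ as well.
\end{proof}

\begin{remark}
The exceptional rank is not needed, but it is easy to find. For $(r_1,r_2)=(0,3)$,
the code $\overline{\cC}$ is the self-dual extended Hamming code of length $8$.
Thus $\sum_x a_xb_x$ is even for $a,b\in\cC$, and $2ab\in\cC$ because $2K=0$.
Applying Lemma~\ref{l:gray} twice gives
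$\phi(a)\oplus\phi(b)=\phi(a+b+2ab)\in C$. So $C^{0,3}$ is linear, of rank $11$.
\end{remark}

\section{The nonexistence of other perfect quaternary codes}\label{s:4}

\begin{theorem}\label{th:all}
Every perfect quaternary code $\cC\subset Z_4^m$ is equivalent to some
$\cC^{r_1,r_2}$.
\end{theorem}

\begin{proof}
Let $G=Z_4^m/\cC$, so that $|G|=4m$. Put
\[
s_i=e_i+\cC,\qquad S=\{\pm s_1,\ldots,\pm s_m\},\qquad H=G\setminus S .
\]
As $\cC$ has no words of weight $2$, the $2m$ elements $\pm s_i$ are distinct. Hence
they all have order $4$, and $|S|=|H|$. As $\cC$ has no words of weight $1$ or $3$,
no sum of two elements of $S$ lies in $S$. Comparing cardinalities, we get $S+s=H$
for every $s\in S$. Therefore
\[
H-H=S-S=S+S=H,
\]
and $H$ is a subgroup of index $2$.

Write $G$ as a direct sum of cyclic groups with generators $g_0,\ldots,g_t$. They
cannot all lie in $H$, so we may assume $g_0\in S$. Replace each other generator
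$g_j\in S$ by $g_j+g_0\in H$. Since $g_j$ and $g_0$ both have order $4$, we again
have a direct decomposition. Thus $G=Z_4g_0\oplus K$ with $K\subseteq H$ and
$|K|=m$. Since $4K=0$, we have $K\cong Z_4^{r_1}\times Z_2^{r_2}$ for some
$r_1,r_2$.

The disjoint cosets $g_0+K$ and $-g_0+K$ lie in $S$ and have $m$ elements each, so
they partition $S$. After changing the signs of suitable coordinates, we may assume
that $s_i=g_0+x_i$ with $x_i\in K$ for all $i$. The $x_i$ are distinct, so they run
through $K$. A word $c$ belongs to $\cC$ exactly when $\sum_i c_i(g_0+x_i)=0$.
With the $i$th coordinate labelled by $x_i$, this is the equation defining
$\cC^{r_1,r_2}$.
\end{proof}

\begin{theorem}[Krotov \cite{Kro00}]\label{th:main}
For $k\geq 4$, the $Z_4$-linear extended perfect distance-$4$ codes of length $2^k$
form exactly $\lfloor (k+1)/2\rfloor$ equivalence classes. Codes from different
classes have different ranks.
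\end{theorem}

\begin{proof}
By Theorems~\ref{th:con} and~\ref{th:all}, these codes are, up to equivalence,
precisely the $\lfloor (k+1)/2\rfloor$ codes
\[
C^{r_1,\,k-1-2r_1},\qquad r_1=0,1,\ldots,\lfloor (k-1)/2\rfloor .
\]
By Theorem~\ref{th:rank}, they have distinct ranks and are pairwise nonequivalent.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BPR}
J.~Borges, K.~T. Phelps, and J.~Rif\`a.
The rank and kernel of extended $1$-perfect $Z_4$-linear and additive
non-$Z_4$-linear codes.
\emph{IEEE Trans. Inf. Theory}, 49(8):2028--2034, 2003.

\bibitem{FPV}
C.~Fern\'andez-C\'ordoba, J.~Pujol, and M.~Villanueva.
$Z_2Z_4$-linear codes: rank and kernel.
\emph{Des. Codes Cryptogr.}, 56:43--59, 2010. arXiv:0807.4247.

\bibitem{HKCSS}
A.~R. Hammons, Jr., P.~V. Kumar, A.~R. Calderbank, N.~J.~A. Sloane, and P.~Sol\'e.
The $Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes.
\emph{IEEE Trans. Inf. Theory}, 40(2):301--319, 1994.

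\bibitem{HA}
P.~Horak and B.~F. AlBdaiwi.
Diameter perfect Lee codes.
\emph{IEEE Trans. Inf. Theory}, 58(8):5490--5499, 2012. arXiv:1109.3475.

\bibitem{Kro00}
D.~S. Krotov.
$Z_4$-linear perfect codes.
\emph{Diskretn. Anal. Issled. Oper., Ser.~1}, 7(4):78--90, 2000.
English translation: arXiv:0710.0198.

\bibitem{Kro01}
D.~S. Krotov.
$Z_4$-linear Hadamard and extended perfect codes.
\emph{Electron. Notes Discrete Math.}, 6:107--112, 2001. arXiv:0710.0199.

\bibitem{Kro07}
D.~S. Krotov.
On $Z_{2^k}$-dual binary codes.
\emph{IEEE Trans. Inf. Theory}, 53(4):1532--1537, 2007. arXiv:math/0509325.

\bibitem{Kro17}
D.~S. Krotov.
On the automorphism groups of the $Z_2Z_4$-linear $1$-perfect and Preparata-like
codes.
\emph{Des. Codes Cryptogr.}, 83:169--177, 2017. arXiv:1602.00036.

\bibitem{Nech}
A.~A. Nechaev.
Kerdock code in a cyclic form.
\emph{Discrete Math. Appl.}, 1(4):365--384, 1991.

\end{thebibliography}
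\end{document}
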